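# Sharp Rates of Convergence for the Inert Drift Atlas Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive particle with gravitational acceleration $g$ is slowed by collisions with $N$ Brownian particles that reflect off it. Banerjee, Budhiraja and Estevez proved that its velocity and the gaps between the particles converge to equilibrium in total variation at some exponential rate. We study the optimal rate. From every initial condition it equals $g^2/(2N(N-1))$ whenever $N\ge2$ and $g\le (N-1)\sqrt N/400$. For large $N$ this formula remains exact up to the sharp threshold $g^2/N^3=1+\sqrt3$. Beyond the threshold, the asymptotic rate is given by a root of a cubic. For all $N\ge 2$ and $g>0$ the rate is of order $\min\{g^2/N^2,N\}$.

## 1. Introduction

### 1.1 Motivation and Model Description

The inert drift Atlas model [3] describes a membrane that moves under gravity and is struck by Brownian impurities. Let $V$ be the velocity of the membrane (the inert particle) and $Y_i\ge0$ its distance from the $i$-th Brownian particle. Then
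$$V(t)=v+gt-L(t),\qquad Y_i(t)=y_i+W_i(t)-\int_0^tV(s)\,ds+\ell_i(t),\quad 1\le i\le N. \tag{1.1}$$
Here $g>0$, the $W_i$ are independent standard Brownian motions, $\ell_i$ is the reflection term that keeps $Y_i$ nonnegative, and $L=\sum_i\ell_i$. The gaps are $Z_i=Y_{(i)}-Y_{(i-1)}$, where $0=Y_{(0)}\le Y_{(1)}\le\dots\le Y_{(N)}$ are the ranked distances. We ask how fast $(V,\mathbf Z)$ reaches equilibrium.

### 1.2 Previous Work

Inert drift models go back to Knight [16]. For $N=1$, convergence to a product form law was proved in [4], and exponential ergodicity in the presence of viscosity in [1]. The closest work to ours is [3]. For every $N$, it identifies the stationary law of $(V,\mathbf Z)$ and proves exponential convergence in total variation [3, Theorems 2.4 and 2.5]. The proof uses minorization and hitting time estimates and gives no value for the rate. We know of no later quantitative result for this model.

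Explicit rates for reflected processes on the half-line follow from stochastic monotonicity [17, 18]. Dimension dependent bounds for reflected Brownian motions and rank-based diffusions appear in [2, 5, 15]. These rest on monotonicity or reversibility.

### 1.3 Analytical Challenges

System (1.1) has neither property. Since $V$ carries no noise, the Dirichlet form vanishes on all functions of the velocity. The transition laws also have a singular part at all times.

A further difficulty concerns the exact constant. If $V$ were frozen at its mean $g/N$, the $Y_i$ would be independent and would relax at rate $g^2/(2N^2)$. For moderate $g$ the true rate is *larger*, by the factor $N/(N-1)$. An argument that treats the fluctuations of $V$ only as a loss cannot find it.

### 1.4 Main Contributions

Theorem 2.1 gives the exact rate in an explicit parameter range, which contains every fixed $g$ once $N$ is large. Theorem 2.2 locates the point at which this formula fails for large $N$, and finds the rate beyond it. Theorem 2.3 gives explicit bounds for all parameters.

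### 1.5 Approach

We work in $L^2$ of a measure that is not stationary: the mean velocity is moved from $g/N$ to $g/(N-1)$. The energy identity in this space produces the exact rate, together with a favorable term and an unfavorable one. The favorable term is the deficit in the Poincaré inequality for the exponential law (see [6] for that inequality). The unfavorable term involves only the velocity.

We remove the latter by modifying the norm, as in the hypocoercivity method of Hérau [13] and Dolbeault, Mouhot and Schmeiser [8]; see [9] for Langevin dynamics with reflection. The point here is that the deficit and the gain from the modification absorb all the errors, so none of the rate is lost.

### 1.6 Future Directions

We do not determine the threshold in $g$ for a fixed $N$, or the order of the rate for $N=1$ and small $g$. Our prefactor is also too large to decide whether there is a cutoff as $N\to\infty$.

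### 1.7 Notation and Preliminaries

Write $S=(V,\mathbf Y)$, let $P_t$ be its semigroup, and let $x=(v,y)\in\mathcal S=\mathbb R\times\mathbb R_+^N$. Put
$$a=g/N,\qquad u=v-a,\qquad \Sigma=\sum_iy_i,\qquad D=\sum_i\partial_i,$$
where $\partial_i=\partial/\partial y_i$. The gradient $\nabla$ acts on $y$ only, and *symmetric* means symmetric in $y$.

Let $\pi_m=\mathcal N(m,\frac12)\otimes\mathrm{Exp}(2a)^{\otimes N}$ and $\pi=\pi_a$. We take two facts from [3]: (1.1) has a unique strong solution, and the image of $\pi$ under ranking is stationary for $(V,\mathbf Z)$. The dynamics preserves exchangeability, and an exchangeable law is determined by its ranked image. Hence $\pi$ is stationary for $S$.

Skorohod's formula and the bound $V(t)\le v+gt$ give
$$\ell_i(t)=\sup_{s\le t}\Big(-y_i-W_i(s)+\int_0^sV\Big)^+,\qquad L(t)\le \sum_i\sup_{s\le t}|W_i(s)|+N\big(|v|t+gt^2/2\big). \tag{1.2}$$
By the first formula and Grönwall's lemma, $P_t$ preserves bounded Lipschitz functions, with Lipschitz constants locally bounded in $t$.

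Let $\gamma=\mathcal N(0,\frac12)$, with orthonormal Hermite polynomials $H_n$. Thus $H_1=\sqrt2u$ and $H_n'=\sqrt{2n}H_{n-1}$. We expand functions as $F=\sum_{n\ge0}H_n(u)F_n(y)$, and terms with index $-1$ are zero. The $\ell^2$ norm of a sequence $(p_n)$ is $|p|$.

## 2. Main Results

The total variation distance of $(V(t),\mathbf Z(t))$ from equilibrium is
$$\mathrm{tv}_x(t)=\sup\{|P_t\phi(x)-\pi(\phi)|:\ \phi\text{ symmetric and Lipschitz},\ |\phi|\le1\}.$$
The optimal rate in [3, Theorem 2.5] is
$$\lambda_*=\sup\Big\{\lambda:\ \sup_te^{\lambda t}\,\mathrm{tv}_x(t)<\infty\text{ for every }x\in\mathcal S\Big\}.$$
With a sufficiently large universal constant $C_0$, set
$$\bar\lambda=\frac{g^2}{2N(N-1)},\qquad \Gamma(x)=\exp\Big\{C_0\big[N\log(2N+a^{-1})+a^2+v^2+a\Sigma\big]\Big\}.$$

**Theorem 2.1.** *Let $N\ge2$. For all $g>0$ and $x\in\mathcal S$, $\limsup_{t\to\infty} t^{-1}\log\mathrm{tv}_x(t)\ge-\bar\lambda$. If $g\le(N-1)\sqrt N/400$, then for every $x\in\mathcal S$,*
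$$\mathrm{tv}_x(t)\le\Gamma(x)e^{-\bar\lambda t}\ \text{ for all }t\ge0,\qquad \lim_{t\to\infty}\frac1t\log\mathrm{tv}_x(t)=-\bar\lambda. \tag{2.1}$$

For example, when $g=1$ this gives the exact rate for all $N\ge55$.

For $\theta>0$, let $r>0$ solve $2r^2(1+r)=1/\theta$, and put
$$\zeta_\pm=r\pm\sqrt{(1+r)(1-3r)}\in\mathbb C,\qquad \omega(\theta)=\operatorname{Re}\zeta_+^2 .$$
We check in Section 7 that $\omega(\theta)<1$ and that $\omega(\theta)$ has the sign of $\theta-1-\sqrt3$.

**Theorem 2.2.**

*(a) For each $\theta_0<1+\sqrt3$ there is $N_0$ such that (2.1) holds for all $x$ whenever $N\ge N_0$ and $g^2\le\theta_0N^3$.*

*(b) If $N\to\infty$ and $g^2/N^3\to\theta\in[1+\sqrt3,\infty)$, then $\lambda_*/\bar\lambda\to1-\omega(\theta)$.*

**Theorem 2.3.** *Let $N\ge1$, $g>0$ and $\epsilon=\sqrt{N^3/(2g^2)}$. For all $x$ and $t$,*
$$\mathrm{tv}_x(t)\le\Gamma(x)e^{-\lambda_0t},\qquad \lambda_0=\frac N{1+4\epsilon+11\epsilon^2}\ge\frac1{10}\min\Big\{\frac{g^2}{N^2},N\Big\}.$$
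*If $\epsilon\le1/50$, then $\lambda_*\le(1+\sqrt2\epsilon)N$.*

**Remark 2.4.** By Theorems 2.1 and 2.3, $\lambda_*$ is within universal constant factors of $\min\{g^2/N^2,N\}$ for $N\ge2$, and $\lambda_*/N\to1$ when $g^2/N^3\to\infty$. With Theorem 2.2, this determines $\lambda_*$ up to a factor $1+o(1)$ as $N\to\infty$, uniformly in $g$.

### 2.1 Organization

Section 3 justifies our energy computations, and Section 4 converts $L^2$ bounds into total variation bounds. Section 5 bounds $\mathrm{tv}_x$ from below. Sections 6, 7 and 8 prove Theorems 2.1, 2.2 and 2.3, respectively.

## 3. A Weak Formulation

We do not know that $P_tf$ is smooth, so we work with its Lipschitz regularity alone. Define
$$\mathcal E(F,K)=\frac12\int\big(\nabla F\cdot\nabla K+DF\,\partial_vK-\partial_vF\,DK\big)\,d\pi .$$

**Proposition 3.1.** *Let $f$ be bounded and Lipschitz, and let $F(t)=P_tf$. Let $K$ be locally Lipschitz, with $K$ and its first derivatives in $L^1(\pi)$, and let $b\in\mathbb R$. Then, in the sense of absolutely continuous functions,*
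$$\frac d{dt}\int FK\,d\pi=-\mathcal E(F,K),\qquad \frac d{dt}\int F^2e^{2bu}\,d\pi=-2\mathcal E(F,e^{2bu}F). \tag{3.1}$$

*Proof.* Start $S$ from $\pi$. Let $\mathcal L=\frac12\sum_i\partial_i^2-vD+g\partial_v$. For $K\in C_c^\infty(\mathcal S)$, whose support may meet the boundary, Itô's formula gives $K(S(t))-K(S(0))=\mathcal M(t)+\mathcal J(t)$, where
$$d\mathcal M=\nabla K\cdot dW,\qquad d\mathcal J=\mathcal LK\,dt+\sum_i(\partial_i-\partial_v)K\,d\ell_i .$$

By stationarity, $\mathbb E\int_0^t\varphi(S)\,d\ell_i=t\,\varsigma_i(\varphi)$ for a finite measure $\varsigma_i$ on $\{y_i=0\}$. To identify it, take $K=\varepsilon k(y_i/\varepsilon)\varphi$, where $k'(0)=1$ and $\varphi$ does not depend on $y_i$. Letting $\varepsilon\to0$ in $\mathbb E\mathcal J(1)=0$ shows that the density of $\varsigma_i$ is half the density of $\pi$, restricted to the face. Integrating by parts in $\mathcal E(K,f)$ now gives, for general $K\in C_c^\infty(\mathcal S)$,
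$$\mathbb E\int_0^tf(S)\,d\mathcal J=-t\,\mathcal E(K,f). \tag{3.2}$$

Stationarity also gives
$$\int(P_tf-f)K\,d\pi=-\mathbb E\big[f(S(t))(\mathcal M(t)+\mathcal J(t))\big].$$
By (1.2), $L(t)$ and $\Omega(t)=\sup_{s\le t}|S(s)-S(0)|$ are $O(\sqrt t)$ in $L^4$ as $t\to0$. Moreover $\mathbb P(L(t)>0)\to0$. Hence $\mathbb E[\Omega(t)(t+L(t))]=o(t)$, and (3.2) yields $\mathbb E[f(S(t))\mathcal J(t)]=-t\mathcal E(K,f)+o(t)$.

By Rademacher's theorem,
$$t^{-1/2}\big[f(S(t))-f(S(0))-\nabla f(S(0))\cdot W(t)\big]\to0$$
in probability. This quantity is bounded in $L^4$, so it also converges in $L^2$. Therefore $\mathbb E[f(S(t))\mathcal M(t)]=t\,\pi(\nabla f\cdot\nabla K)+o(t)$. Since $\mathcal E(f,K)+\mathcal E(K,f)=\pi(\nabla f\cdot\nabla K)$, the right derivative of $\int FK\,d\pi$ at $0$ is $-\mathcal E(f,K)$.

The same holds at every $t$ by the semigroup property. The first derivatives of $F(t)$ are bounded locally uniformly in $t$, hence weak-\* continuous in $t$. So the right derivative is continuous. This proves the first identity for $K\in C_c^\infty(\mathcal S)$, and truncation and mollification extend it to the stated class.

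For the second identity, integrate the first over each interval $[t_j,t_{j+1}]$ of a partition, with $K=e^{2bu}(F(t_j)+F(t_{j+1}))$. Sum over $j$ and let the mesh tend to zero, using weak-\* continuity and dominated convergence. ∎

## 4. A Regularization Estimate

**Proposition 4.1.** *Let $0\le m\le2a$ and $0<\lambda\le a^2$. Suppose $|f|\le A$ and $\|P_tf\|_{L^2(\pi_m)}\le Ae^{-\lambda t}$ for all $t$. Then $|P_tf(x)|\le A\,\Gamma(x)e^{-\lambda t}$ for all $x$ and $t$.*

In our applications $A\le4N$, and this factor is absorbed by enlarging $C_0$.

*Proof.* Constants in this proof are universal. Let $\delta=1/(100N)$ and $\Lambda=\exp\{C[N\log(2N+a^{-1})+a^2]\}$.

*Step 1: one interval with a collision.* We claim that for bounded $F$,
$$|\mathbb E_x[F(S(\delta));L(\delta)>0]|\le\Gamma_0(x)\|F\|_{L^2(\pi_m)},\qquad\Gamma_0(x)=\Lambda e^{C_1v^2+a\Sigma}. \tag{4.1}$$
As in [3, Section 4], we remove the drift by a change of measure. Under $\tilde{\mathbb P}$, let $Y_i=y_i+B_i+\ell_i$ be independent reflected Brownian motions, and let $V=v+gt-L$. Put $\mathcal M=-\sum_i\int_0^\delta V\,dB_i$ and $B^*=\sum_i\sup_{s\le\delta}|B_i(s)|$.

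On $[0,\delta]$ we have $|V|\le|v|+a+B^*$ and $\sum_iY_i\le\Sigma+2B^*$. Also $\langle\mathcal M\rangle\le\sup V^2/100$, and $\tilde{\mathbb E}e^{6(B^*)^2}\le C^N$ by Cauchy–Schwarz and Brownian scaling. So Novikov's condition holds, and weighting $\tilde{\mathbb P}$ by $\mathcal Z=e^{\mathcal M-\langle\mathcal M\rangle/2}$ produces the solution of (1.1). Let $\varpi$ be the density of $\pi_m$. The same bounds and Cauchy–Schwarz give
$$\tilde{\mathbb E}\big[\mathcal Z^2/\varpi(S(\delta))\big]\le\tilde{\mathbb E}\big[e^{6\langle\mathcal M\rangle}\varpi(S(\delta))^{-2}\big]^{1/2}\le (C/a)^Ne^{C(v^2+a^2)+2a\Sigma}.$$

By the reflection principle, $Y_i(\delta)$ has density at most $\delta^{-1/2}$ under $\tilde{\mathbb P}$. On $\{\ell_i(\delta)>0\}$, the pair $(Y_i(\delta),\ell_i(\delta))$ has density $2\rho(2\pi\delta^3)^{-1/2}e^{-\rho^2/(2\delta)}\le1/\delta$ at $(y',l)$, where $\rho=y_i+y'+l$. By independence, $S(\delta)$ has density at most $N\delta^{-(N+1)/2}$ on $\{L(\delta)>0\}$. Applying Cauchy–Schwarz to $(\mathcal Z\varpi^{-1/2})(F\varpi^{1/2})$ gives (4.1).

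*Step 2: waiting for the first collision.* On $\{L(s)=0\}$ we have $V(s)=v+gs$ and
$$0\le\sum_iY_i(s)=\Sigma+\sum_iW_i(s)-Nvs-Ngs^2/2 .$$
Bound $e^{a\sum Y_i}$ by $e^{(4C_1+4)a\sum Y_i}$ and take the Gaussian expectation. Since $\lambda s\le ags$,
$$e^{\lambda s}\,\mathbb E_x[\Gamma_0(S(s));L(s)=0]\le\Lambda e^{C(v^2+a\Sigma)+C(a+|v|)gs-2g^2s^2}\le\Lambda e^{C'(v^2+a^2+a\Sigma)-g^2s^2}.$$
Decompose $P_tf(x)$ according to the first interval $[k\delta,(k+1)\delta]\subset[0,t]$ on which $L$ increases, with one more term for the case that there is none. The Markov property, (4.1) and $\Gamma_0\ge1$ give
$$|P_tf(x)|\le Ae^{-\lambda(t-\delta)}\sum_{k\ge0}e^{\lambda k\delta}\,\mathbb E_x[\Gamma_0(S(k\delta));L(k\delta)=0].$$
The result follows because $\sum_ke^{-(gk\delta)^2}\le1+100/a$. ∎

## 5. A Lower Bound on the Distance to Stationarity

The constant $\bar\lambda$ comes from the motion of one Brownian particle relative to the rest of the system. Let $N\ge2$ and put
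$$\alpha=\frac g{N-1},\qquad\sigma^2=\frac N{N-1},\qquad M=V+\sum_jY_j,\qquad\Xi_i=\frac{NY_i-M}{N-1}.$$
By (1.1), for standard Brownian motions $\tilde W_i$,
$$dM=\sum_jdW_j+(g-NV)\,dt,\qquad d\Xi_i=\sigma\,d\tilde W_i-\alpha\,dt+\sigma^2d\ell_i . \tag{5.1}$$
Note that $\bar\lambda=\alpha^2/(2\sigma^2)=\sigma^2a^2/2$.

**Proposition 5.1.** *If $\limsup_t t^{-1}\log\mathrm{tv}_x(t)\le-\bar\lambda$, then $\lim_t t^{-1}\log\mathrm{tv}_x(t)=-\bar\lambda$.*

*Proof.* For $0\le\operatorname{Re}\zeta<2a$, let $s(\zeta)=\frac12\sigma^2\zeta^2-\alpha\zeta=\frac12\sigma^2(\zeta-a)^2-\bar\lambda$. Define the symmetric functions
$$h_\zeta=\sum_ie^{\zeta\Xi_i},\qquad\psi_\zeta(x)=\mathbb E_x\int_0^1e^{s(\zeta)(1-t)-\zeta M(t)/(N-1)}\,dL(t).$$
Then $h_\zeta\in L^1(\pi)$, and $\pi(h_\zeta)\to\infty$ as $\zeta\uparrow2a$. Itô's formula, with (1.2) for integrability, gives $P_1h_\zeta=e^{s(\zeta)}h_\zeta+\sigma^2\zeta\psi_\zeta$.

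Set $\varphi_n(\zeta)=P_nh_\zeta(x)-\pi(h_\zeta)$ and $\delta_n(\zeta)=P_n\psi_\zeta(x)-\pi(\psi_\zeta)$. Iterating,
$$e^{-ns(\zeta)}\varphi_n(\zeta)=\varphi_0(\zeta)+\sigma^2\zeta\sum_{k<n}e^{-(k+1)s(\zeta)}\delta_k(\zeta). \tag{5.2}$$

Since $\operatorname{Re}s(\zeta)\le s(\operatorname{Re}\zeta)\le0$, we have $|\psi_\zeta(x)|\le\bar\psi(x):=\mathbb E_x\int_0^1(1+e^{-2aM})\,dL$. Since $V\le M$, (5.1) shows that $M$ dominates the Ornstein–Uhlenbeck process
$$dO=\sum_jdW_j+(g-NO)\,dt,\qquad O(0)=V(0).$$
Together with (1.2), this shows for every $p\ge1$ that $\pi(\bar\psi^p)<\infty$ and that $P_k(\bar\psi^p)(x)$ grows at most polynomially in $k$. Hölder's inequality gives
$$|\delta_k(\zeta)|\le\big(P_k(\bar\psi^p)(x)+\pi(\bar\psi^p)\big)^{1/p}\,\mathrm{tv}_x(k)^{1-1/p}.$$
By the hypothesis, $|\delta_k(\zeta)|\le C_\varepsilon e^{-(\bar\lambda-\varepsilon)k}$ for every $\varepsilon>0$, uniformly in $\zeta$.

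Consequently the right side of (5.2) converges to a holomorphic function on a neighborhood of $(a,2a)$. As $\zeta\uparrow2a$, the series stays bounded while $\varphi_0(\zeta)\to-\infty$. So the limit has only isolated zeros. Choose $a<\rho<\rho'<2a$ such that $\rho$ is not a zero. Then $|\varphi_n(\rho)|\ge ce^{ns(\rho)}$ for some $c>0$ and all large $n$.

On $\operatorname{Re}\zeta=\rho'$, (5.2) gives $|\varphi_n(\zeta)|\le C(1+|\zeta|)e^{ns(\rho')}$. On $\operatorname{Re}\zeta=0$ we have $|\varphi_n|\le N\,\mathrm{tv}_x(n)$. Hadamard's three lines theorem, applied to the bounded function $\varphi_n(\zeta)/(1+\zeta)$, yields
$$\liminf_n\frac1n\log\mathrm{tv}_x(n)\ge\frac{\rho's(\rho)-\rho s(\rho')}{\rho'-\rho}=-\frac{\sigma^2\rho\rho'}2 .$$
Let $\rho,\rho'\downarrow a$ and use that $\mathrm{tv}_x$ is nonincreasing. ∎

## 6. The Exact Rate

### 6.1 Outline of Proof

Lemma 6.1 changes variables so that the desired decay becomes boundedness of a norm $\|G\|$. Lemma 6.2 bounds several averages by the Poincaré deficit. Lemma 6.3 builds from them a small correction to $\|G\|^2$, and we then show that the corrected quantity is nonincreasing.

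### 6.2 Proof of Theorem 2.1

Let $N\ge2$ and $b=\alpha/N$, so that $a+b=\alpha$. Let $f$ be bounded and Lipschitz with $\pi(f)=0$, and define
$$G(t,u,y)=e^{\bar\lambda t/\alpha^2}\,e^{bu+\Sigma/N}\,(P_{t/\alpha^2}f)(a+u,y/\alpha).$$
In this section and the next, norms and inner products refer to $\mu=\mathrm{Exp}(2)^{\otimes N}$ or to $\gamma\otimes\mu$. Thus $\|G(\alpha^2t)\|$ is a constant multiple of $e^{\bar\lambda t}\|P_tf\|_{L^2(\pi_\alpha)}$. Moreover $G(t)$ is locally bounded in $H^1(\gamma\otimes\mu)$. Put $\tilde D=D-1$.

**Lemma 6.1.** *We have $\frac d{dt}\|G\|^2=\|G\|^2-\|\nabla G\|^2$. For $H\in H^1(\gamma\otimes\mu)$,*
$$2\frac d{dt}\langle G,H\rangle=\langle G,H\rangle-\langle\nabla G,\nabla H\rangle+\frac1\alpha\big[\langle\partial_uG,\tilde DH\rangle-\langle\tilde DG,\partial_uH\rangle\big]. \tag{6.1}$$

*Proof.* Before rescaling, substitute $F=e^{-b(\Sigma+u)}G$ and $K=e^{-b(\Sigma-u)}H$ in (3.1). The integrand of $2\mathcal E(F,K)$ becomes $e^{-2b\Sigma}$ times
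$$\nabla G\cdot\nabla H-Nb^2GH+(D-\alpha)G\;\partial_uH-\partial_uG\;(D-\alpha)H .$$
Now use $e^{-2b\Sigma}\pi\propto\gamma\otimes\mathrm{Exp}(2\alpha)^{\otimes N}$ and $Nb^2+2\bar\lambda=\alpha^2$, and rescale. The choice $H=G$ corresponds to $K=e^{2bu}F$. General $H$ follow by density. ∎

Fix $\kappa\ge1$ and put $c=1/(N-1)$. Define
$$\phi(s)=\Big(1+\frac\kappa2\Big)e^{-\kappa s}-1,\quad\Phi=\frac1N\sum_i\phi(y_i),\qquad\rho(s)=\Big(1-\frac1{2N}\Big)e^{s/N},\quad\Psi_i=\prod_{l\le i}\rho(y_l).$$
Under $\mathrm{Exp}(2)$, $\phi$ has mean $0$ and variance $\kappa^2/(4+4\kappa)$, so $\|\Phi\|^2\le\kappa/(4N)$. The function $\rho$ has mean $1$ and variance $1/(4N(N-1))$. For $h\in H^1(\mu)$, set
$$p=\mu(h),\quad d=\mu(Dh),\quad w=\langle h,\Phi\rangle,\quad e=\langle\tilde Dh,\Phi\rangle,\quad\beta=\langle\nabla h,\nabla\Phi\rangle-w,$$
$$q=\langle h,\Psi_N\rangle,\qquad j=2(q-p)-cd,\qquad\Delta(h)^2=\|\nabla h\|^2-\|h-p\|^2 .$$

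**Lemma 6.2.** *The deficit $\Delta(h)^2$ is nonnegative. With $\Delta=\Delta(h)$,*
$$|d|\le\sqrt{2N}\,\Delta,\quad|w|\le\frac\Delta{\sqrt{2N}},\quad|e|\le\sqrt{\frac\kappa2}\,\Delta,\quad|\beta|\le\frac{\kappa\sqrt{\kappa+2}}{\sqrt{2N}}\,\Delta,\quad|j|\le\sqrt{5c}\,\Delta .$$

*Proof.* Let $E$ denote integration against $\mathrm{Exp}(2)$, so that $E\varphi'=2E\varphi-2\varphi(0)$. Let $\psi\in H^1$ have mean zero and put $\eta=\psi'-\psi$. Taking $\varphi=\psi$, $\psi^2$ and $e^{zs}\psi$ with $z<1$ gives
$$E\psi'^2-E\psi^2=\operatorname{Var}\eta+\tfrac12(E\eta)^2,\qquad E[e^{zs}\psi]=\frac{E[(e^{zs}-1)\eta]}{1-z}. \tag{6.2}$$

Let $E_i$ integrate out $y_i$, and put $\eta_i=\partial_ih-(h-E_ih)$. The Efron–Stein inequality [11] states that $\|h-p\|^2\le\sum_i\|h-E_ih\|^2$. With (6.2) it gives
$$\Delta^2\ge\sum_i\big(\|\eta_i-E_i\eta_i\|^2+\tfrac12\|E_i\eta_i\|^2\big).$$
Hence, for any $\varphi_i\in L^2(\mu)$,
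$$\Big|\sum_i\langle\eta_i,\varphi_i\rangle\Big|^2\le\Delta^2\sum_i\big(\|\varphi_i-E_i\varphi_i\|^2+2\|E_i\varphi_i\|^2\big)\le2\Delta^2\sum_i\|\varphi_i\|^2. \tag{6.3}$$

By (6.2), $\phi'=-\kappa(\phi+1)$ and $\sum_i(\Phi-E_i\Phi)=\Phi$, each of the first four quantities equals $\sum_i\langle\eta_i,\varphi_i\rangle$ with the following $\varphi_i$.

| Quantity | $\varphi_i$ | $\Vert\varphi_i\Vert^2$ |
|---|---|---|
| $d$ | $1$ | $1$ |
| $w$ | $\frac{2+\kappa}{2N(1+\kappa)}(e^{-\kappa y_i}-1)$ | $\frac{\kappa^2(2+\kappa)}{4N^2(1+\kappa)^3}\le\frac1{4N^2}$ |
| $e$ | $\Phi$ | at most $\frac\kappa{4N}$ |
| $\beta$ | $\frac{2+\kappa}{2N}\big(1-(1+\kappa)e^{-\kappa y_i}\big)$ | $\frac{\kappa^2(2+\kappa)}{4N^2}$ |

Their bounds follow from (6.3).

For $j$, telescoping gives $q-p=\sum_i\langle h-E_ih,\rho(y_i)\Psi_{i-1}\rangle$. By (6.2), $j=\sum_i\langle\eta_i,\varphi_i\rangle$ with
$$\varphi_i=c\big[2N(\rho(y_i)-1)\Psi_{i-1}+\Psi_{i-1}-1\big].$$
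We have $\|\Psi_{i-1}\|^2\le(1+\frac1{4N(N-1)})^{N-1}\le\frac98$. The first inequality in (6.3) therefore gives
$$j^2\le Nc^2\Big(\frac{9N}{8(N-1)}+\frac14\Big)\Delta^2\le5c\,\Delta^2. \qquad∎$$

Write $p_n,d_n,\dots,\Delta_n$ for these quantities evaluated at $h=G_n(t)$. From now on $\Delta^2=\sum_n\Delta_n^2$. Lemma 6.1 says
$$\frac d{dt}\|G\|^2=|p|^2-\Delta^2. \tag{6.4}$$

The identity $\pi(P_tf)=0$ says that $\sum_nq_nH_n$ is orthogonal to $e^{-bu}$ in $L^2(\gamma)$. The variance of $e^{-bu}/\gamma(e^{-bu})$ is $e^{b^2/2}-1$, so $|q_0|\le b|q|$ when $b\le1$. With Lemma 6.2, for $b\le1$,
$$|q_n-p_n|\le\tfrac12\big(\sqrt{5c}+c\sqrt{2N}\big)\Delta_n\le2.2\,\Delta_n,\qquad|q_0|\le\tfrac52b\,(\Delta^2+|p|^2)^{1/2}. \tag{6.5}$$

**Lemma 6.3.** *Let $\tau=\alpha/\sqrt N$ and, for $m\ge0$,*
$$U_m=\frac{2\alpha}\kappa\sum_{n\ge m}\frac{w_np_{n+1}}{\sqrt{2(n+1)}}.$$
*Then $|U_m|\le\tau\|G\|^2/\sqrt{2\kappa}$, and*
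$$\Big|\dot U_m+\sum_{n>m}p_n(p_n+w_n)\Big|\le\frac1\kappa\Big[\Delta^2+\Big(\frac54+\sqrt{\frac\kappa2}+\frac{\tau(1+\kappa\sqrt{\kappa+2})}{2\sqrt{m+1}}\Big)\Delta|p|\Big].$$

*Proof.* The first bound follows from $|w|\le\|\Phi\|\|G\|$. Take $H=H_n$ and $H=H_n\Phi$ in (6.1), noting that $\tilde D\Phi=-(\kappa+1)\Phi-\kappa$:
$$\begin{aligned}2\alpha\dot p_n&=\alpha p_n-\sqrt{2n}\,(d_{n-1}-p_{n-1})-\sqrt{2(n+1)}\,p_{n+1},\\2\alpha\dot w_n&=-\alpha\beta_n-\sqrt{2n}\,e_{n-1}-\sqrt{2(n+1)}\,\big((\kappa+1)w_{n+1}+\kappa p_{n+1}\big).\end{aligned} \tag{6.6}$$
Apply the product rule. The terms $w_np_n-w_{n+1}p_{n+1}$ telescope, so $\kappa[\dot U_m+\sum_{n>m}p_n(p_n+w_n)]$ equals
$$w_mp_m+\sum_{n\ge m}\Big[-w_nd_n-\sqrt{\tfrac n{n+1}}\,e_{n-1}p_{n+1}-\sqrt{\tfrac{n+2}{n+1}}\,w_np_{n+2}+\frac{\alpha(w_n-\beta_n)p_{n+1}}{\sqrt{2(n+1)}}\Big].$$
Lemma 6.2, which gives in particular $|w_n|\le\Delta_n/2$, and Cauchy–Schwarz yield the claim. The same estimates bound the differentiated partial sums locally uniformly in $t$, which justifies termwise differentiation. ∎

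**Proof of Theorem 2.1.** The first assertion follows from Proposition 5.1. The hypothesis of the second is $\tau\le1/400$. Take $\kappa=400$ and
$$Q=\|G\|^2+4U_0-\sqrt2\,c\alpha\,p_0p_1 .$$
Since $c\alpha\le\sqrt2\tau$, we have $|Q-\|G\|^2|\le2\tau\|G\|^2$. By (6.6),
$$\sqrt2\,\alpha\frac d{dt}(p_0p_1)=\sqrt2\,\alpha p_0p_1-p_1^2-p_0(d_0-p_0)-\sqrt2\,p_0p_2 .$$
Combine this with (6.4) and Lemma 6.3, and substitute $-cd_0=j_0+2p_0-2q_0$. We obtain $-\dot Q\ge\mathcal Q-0.16(\Delta^2+|p|^2)$, where
$$\mathcal Q=\Delta_0^2+(1+c)p_0^2+p_0j_0+\sum_{n\ge1}\big(\Delta_n^2+3p_n^2+4p_nw_n\big)-cp_1^2-\sqrt2\,cp_0p_2 .$$
Indeed, there are three error terms:

- Lemma 6.3 contributes at most $(\Delta^2+26\Delta|p|)/100\le0.14(\Delta^2+|p|^2)$.
- The term $\sqrt2c\alpha|p_0p_1|$ is at most $0.0025|p|^2$.
- By (6.5) and $b=\tau/\sqrt N$, the term $2|p_0q_0|$ is at most $0.009(\Delta^2+|p|^2)$.

Next, Lemma 6.2 and Young's inequality give
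$$|p_0j_0|\le\tfrac56\Delta_0^2+\tfrac32cp_0^2,\qquad4|p_nw_n|\le\tfrac56\Delta_n^2+\tfrac65p_n^2,\qquad\sqrt2|p_0p_2|\le\tfrac13p_0^2+\tfrac32p_2^2 .$$
After these are applied to $\mathcal Q$, the coefficient of $p_0^2$ is $1-5c/6\ge1/6$, and that of every other $p_n^2$ is at least $3/10$. Thus $\mathcal Q\ge\frac16(\Delta^2+|p|^2)$, and $\dot Q\le0$.

It follows that $\|P_tf\|_{L^2(\pi_\alpha)}\le\sqrt2e^{-\bar\lambda t}\|f\|_{L^2(\pi_\alpha)}$. Since $\alpha\le2a$ and $\bar\lambda\le a^2$, Propositions 4.1 and 5.1 give (2.1). ∎

## 7. The Phase Transition

### 7.1 Outline of Proof

Until the last step, $N\to\infty$ and $g^2/N^3\to\theta\in(0,\infty)$. Thus $\tau^2\to\theta$ and $b\to0$. We keep the notation of Section 6 and take $f$ symmetric. Constants $C$ do not depend on $N$. These constants and the $o(1)$ terms are uniform in $f$, in time, and in the weight $\nu$ introduced below.

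We split $G$ into levels. In the limit, level $m$ evolves by the $m$-th tensor power of an explicitly solvable semigroup. This is a dynamical version of the description of symmetric statistics in [10]. High Hermite modes are handled by Lemma 6.3, and level one decides the rate.

### 7.2 The Limiting Operator

Let $L_0^2$ be the mean zero subspace of $L^2(\mathrm{Exp}(2))$. Put $\mathcal H=\mathbb C\oplus L_0^2$ and $\mathcal V=\mathbb C\oplus(L_0^2\cap H^1)$. Pairings are extended bilinearly. With $k=\sqrt{2/\theta}$, define $\mathcal A$ by the closed sectorial form
$$\langle\mathcal A(p,\psi),(\tilde p,\tilde\psi)\rangle=-E[\psi'\tilde\psi']+k\big(p\,E\tilde\psi'-\tilde p\,E\psi'\big).$$
For $\operatorname{Re}\zeta>0$, let $\phi_\zeta\in L_0^2$ have derivative $e^{(1-\zeta)s}$. Then $\|\phi_\zeta\|^2\le\|\phi_\zeta'\|^2=1/\operatorname{Re}\zeta$. Integration by parts gives $E[\psi'\phi_\zeta']+(\zeta^2-1)E[\psi\phi_\zeta]=E\psi'$. Hence, with $z^*_\zeta=(1,-k\phi_\zeta)$,
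$$\langle(\zeta^2-1-\mathcal A)(p,\psi),z_\zeta^*\rangle=\chi(\zeta)\,p,\qquad\chi(\zeta)=\zeta^2-1+\frac4{\theta(1+\zeta)}. \tag{7.1}$$

Expanding shows that $(1+\zeta)\chi(\zeta)=(\zeta+1+2r)(\zeta-\zeta_+)(\zeta-\zeta_-)$. If $r\le1/3$, then $\zeta_\pm$ are real, $0<\zeta_+<1$ and $|\zeta_-|\le\zeta_+$. If $r>1/3$, then $\operatorname{Re}\zeta_\pm^2=1-2r-2r^2$. This vanishes at $r=(\sqrt3-1)/2$, that is, at $\theta=1+\sqrt3$. The claims about $\omega$ in Section 2 follow.

By (6.2), the $L_0^2$ block of $1+\mathcal A$ is self-adjoint and nonpositive. So the corresponding block of $\zeta^2-1-\mathcal A$ is invertible for $\operatorname{Re}\zeta>0$, and by (7.1) its Schur complement is $\chi(\zeta)$. The spectral bound of $1+\mathcal A$ is therefore at most $\omega_+=\max\{\omega,0\}$. For analytic semigroups the growth bound equals the spectral bound [12, Section IV.3]. Hence
$$\|e^{t\mathcal A}\|\le C_\varepsilon e^{(\omega_+-1+\varepsilon)t}\qquad\text{for every }\varepsilon>0. \tag{7.2}$$

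### 7.3 Reduction to Level One

The Hoeffding decomposition [14] of $G_n$ is
$$G_n=\sum_{l=0}^N\binom Nl^{-1/2}\sum_{|J|=l}\psi_{n,l}(y_J),$$
where the kernel $\psi_{n,l}$ is symmetric and has mean zero in each variable. The terms are orthogonal both in $L^2$ and for $\langle\nabla\cdot,\nabla\cdot\rangle$. So $\Delta^2$ is the sum of the deficits of the kernels.

Define level $m$ by $G^{[m]}=(\psi_{m-l,l})_{0\le l\le m}$. This is an element of the symmetric tensor power $\mathcal H^{\odot m}\cong\bigoplus_{l\le m}(L_0^2)^{\odot l}$. Let $\mathcal V_m$ be the subspace with kernels in $H^1$, and let $\mathcal A_m$ be the generator of $(e^{t\mathcal A})^{\otimes m}$.

**Lemma 7.1.** *For fixed $m\ge1$, we have $2\dot G^{[m]}=(1+\mathcal A_m)G^{[m]}+\mathcal R_m$, where*
$$\|\mathcal R_m\|_{\mathcal V_m^*}\le o(1)\big(\Delta+|p|+\mathbf 1_{\{m\ge2\}}\|G^{[m]}\|_{\mathcal V_m}\big).$$

*Proof.* Take $H$ of level $m$ in (6.1). Split $\tilde D=D_-+D_0$, where $D_-=\sum_iE_i\partial_i$.

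The operator $D_-$ maps a kernel $\psi$ of order $l$ to the kernel $\sqrt{l(N-l+1)}\,E_1\partial_1\psi$ of order $l-1$. Thus both $D_-$ and $\partial_u$ lower the level by one, and the terms of (6.1) that do not contain $D_0$ involve only $G^{[m]}$. They couple the components $(n+1,l-1)$ and $(n,l)$ through $E_1\partial_1$, with coefficient
$$\pm\,\alpha^{-1}\sqrt{2(N-l+1)}\,\sqrt{(n+1)l}.$$
Replacing $\alpha^{-1}\sqrt{2(N-l+1)}$ by its limit $k$ gives exactly the form of $1+\mathcal A_m$. The error is at most $o(1)\|G^{[m]}\|_{\mathcal V_m}\|H\|_{\mathcal V_m}$. For $m=1$ the error involves $G$ only through $p_1$ and $E\psi_{0,1}'$, and $|E\psi'_{0,1}|\le\sqrt2\Delta$ by (6.2).

The operator $D_0$ preserves the order, and acts on kernels as $\sum_{i\le l}(1-E_i)\partial_i-1$. Since $\alpha^{-1}\to0$, it suffices to show that for each kernel $\psi$ of $G$ of order $l\le m$,
$$\|D_0\psi\|\le C_m(\Delta+|p|),\qquad|\langle\psi,D_0\tilde\psi\rangle|\le C_m(\Delta+|p|)\|\tilde\psi\|_{H^1}.$$
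For $l=0$ this is clear. For $l\ge2$ it holds because $\|\nabla\psi\|^2\ge2\|\psi\|^2$, so that $\|\psi\|_{H^1}^2\le3\Delta^2$. For $l=1$, put $\eta=\psi'-\psi$. Then $D_0\psi=\eta-E\eta$, and integration by parts gives $\langle\psi,D_0\tilde\psi\rangle=-E[\eta\tilde\psi]-\frac12E\eta\,E\tilde\psi'$. Both bounds follow from $\|\eta\|^2\le2\Delta^2$. ∎

Fix $\nu_0\in[0,1)$ with $\nu_0>2\omega_+-1$. For $\nu\in[\nu_0,2]$, (6.4) gives
$$\mathcal N_T:=e^{-\nu T}\|G(T)\|^2+\int_0^Te^{-\nu t}\big(\nu\|G\|^2+\Delta^2+|p|^2\big)dt=\|G(0)\|^2+2\int_0^Te^{-\nu t}|p|^2dt. \tag{7.3}$$
Thus $\mathcal N_T$ increases to a limit $\mathcal N_\infty\le\infty$.

**Lemma 7.2.** *For all large $N$, $\ \mathcal N_T\le C\|G(0)\|^2+4\int_0^Te^{-\nu t}p_1^2\,dt$.*

*Proof.* By (7.3), it suffices to bound $\int_0^Te^{-\nu t}\sum_{n\ne1}p_n^2\,dt$ by $C\|G(0)\|^2+\frac14\mathcal N_T$. By (6.5), the term $n=0$ contributes $o(1)\mathcal N_T$.

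Multiply the inequality of Lemma 6.3 by $e^{-\nu t}$ and integrate by parts. Since $|w|\le\Delta/\sqrt{2N}$,
$$\int_0^Te^{-\nu t}\sum_{n>m_0}p_n^2\,dt\le\Big(\frac C{\sqrt\kappa}+C\sqrt{\frac\kappa{m_0+1}}+o(1)\Big)\big(\|G(0)\|^2+\mathcal N_T\big),$$
with $C$ independent of $\kappa$ and $m_0$. Choose $\kappa$, and then $m_0$, so that the coefficient is eventually below $1/8$.

For $2\le m\le m_0$ we claim that
$$\int_0^Te^{-\nu t}\|G^{[m]}\|_{\mathcal V_m}^2dt\le C\|G(0)\|^2+C\int_0^Te^{-\nu t}\|\mathcal R_m\|_{\mathcal V_m^*}^2dt. \tag{7.4}$$
Let $z$ solve the coercive equation $2\dot z=(\mathcal A_m-1)z+\mathcal R_m$ with $z(0)=0$. Its energy identity gives (7.4) with $z$ in place of $G^{[m]}$. The difference $\tilde z=G^{[m]}-z$ solves $2\dot{\tilde z}=(1+\mathcal A_m)\tilde z+2z$. By (7.2) and the choice of $\nu_0$, we have $\|e^{t(1+\mathcal A_m)/2}\|^2\le Ce^{(\nu_0-\varepsilon)t}$ for some $\varepsilon>0$. Duhamel's formula and Young's inequality then bound the weighted integral of $\|\tilde z\|^2$. The energy identity for $\tilde z$ upgrades this to the $\mathcal V_m$ norm, proving (7.4).

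Insert Lemma 7.1 in (7.4) and absorb the term $o(1)\|G^{[m]}\|^2_{\mathcal V_m}$ on the left. This gives $\int_0^Te^{-\nu t}p_m^2\,dt\le C\|G(0)\|^2+o(1)\mathcal N_T$, and the lemma follows. ∎

**Lemma 7.3.** *Let $I\subset[\nu_0,2]$ be a compact interval such that $\chi$ has no zero with $\operatorname{Re}\zeta\ge0$ and $\operatorname{Re}\zeta^2\in I$. For all large $N$ and all $\nu\in I\setminus\{0\}$, if $\mathcal N_\infty<\infty$ then $\mathcal N_\infty\le C\|G(0)\|^2$.*

*Proof.* Write $G^{[1]}=(p_1,\psi)$, and let hats denote Laplace transforms at $\zeta^2/2$, where $\operatorname{Re}\zeta>0$. Since $\mathcal N_\infty<\infty$, these converge absolutely for $\operatorname{Re}\zeta^2>\nu$, and in the $L^2$ sense on $\operatorname{Re}\zeta^2=\nu$. Transform the equation of Lemma 7.1 and pair it with $z_\xi^*$. By (7.1),
$$\big(\chi(\xi)+\zeta^2-\xi^2\big)\hat p_1=k(\zeta^2-\xi^2)E[\hat\psi\phi_\xi]+\big\langle2G^{[1]}(0)+\hat{\mathcal R}_1,z_\xi^*\big\rangle. \tag{7.5}$$

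Let $\operatorname{Re}\zeta^2=\nu$ and fix a small $\xi_0>0$. If $|\zeta|\ge\xi_0$, take $\xi=\zeta$. Then $\operatorname{Re}\zeta\ge\xi_0/\sqrt2$, so $z^*_\zeta$ is bounded in $\mathcal V$. Also $|\chi(\zeta)|/(1+|\zeta|^2)$ is bounded below.

For small $\xi_0$, the case $|\zeta|<\xi_0$ occurs only if $0\in I$, and then $\chi(0)\ne0$. In this case take $\xi=\xi_0$. By (6.2), $|E[\hat\psi\phi_{\xi_0}]|\le C\xi_0^{-3/2}\Delta(\hat\psi)$. In both cases,
$$|\hat p_1|\le C\xi_0^{1/2}\Delta(\hat\psi)+C_{\xi_0}\frac{\|G(0)\|+\|\hat{\mathcal R}_1\|_{\mathcal V^*}}{1+|\zeta|^2}.$$
Since $\Delta(\cdot)$ is a Hilbert seminorm, Plancherel's theorem and Lemma 7.1 give
$$\int_0^\infty e^{-\nu t}p_1^2\,dt\le C_{\xi_0}\|G(0)\|^2+(C\xi_0+o(1))\,\mathcal N_\infty .$$
Choose $\xi_0$ small and apply Lemma 7.2. ∎

### 7.4 Proof of Theorem 2.2

*Lower bound on the rate.* If $\omega<0$, take $\nu_0=0$. Otherwise take any $\nu_0\in(\omega,1)$. Lemma 7.3 applies with $I=[\nu_0,2]$, and we now use an argument of Datko [7].

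For a fixed large $N$, let $\nu_1$ be the infimum of those $\nu>\nu_0$ for which $e^{-\nu t}\|G(t)\|^2/\|G(0)\|^2$ is bounded over all $t$ and $f$. By (6.4), $\nu_1\le1$. For $\nu\in(\nu_1,2]$, (7.3) gives $\mathcal N_\infty<\infty$, so $\mathcal N_T\le C\|G(0)\|^2$ for all $T$. By continuity this bound also holds at $\nu=\nu_1$.

Suppose $\nu_1>\nu_0$. Applying the bound from each starting time $s\le t$ gives
$$t\,e^{-\nu_1t}\|G(t)\|^2\le C\int_0^te^{-\nu_1s}\|G(s)\|^2ds\le C^2\nu_1^{-1}\|G(0)\|^2 .$$
Iterating this with one large $t$ contradicts the definition of $\nu_1$. Hence $\nu_1=\nu_0$, and
$$\|P_tf\|_{L^2(\pi_\alpha)}\le Ce^{-(\bar\lambda-\nu_0\alpha^2/2)t}\|f\|_{L^2(\pi_\alpha)}. \tag{7.6}$$

If $\theta<1+\sqrt3$, Propositions 4.1 and 5.1 now give (2.1) for all large $N$. If (a) failed, a sequence of counterexamples would have a subsequence with $g^2/N^3\to\theta\in[0,\theta_0]$. We have just excluded $\theta>0$, and Theorem 2.1 excludes $\theta=0$. This proves (a).

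In case (b), we have $\alpha^2/(2\bar\lambda)\to1$. So (7.6) and Proposition 4.1 give $\liminf\lambda_*/\bar\lambda\ge1-\omega$.

*Upper bound on the rate.* If $\omega=0$, use Theorem 2.1. Otherwise choose $\nu\in(\max\{0,2\omega-1\},\omega)$ with $\nu\ne\operatorname{Re}\zeta_-^2$, and take $\nu_0=\nu$ and $I=\{\nu\}$. Suppose that $\lambda_*>\bar\lambda-\nu\alpha^2/2$ along a subsequence. Take $f=\sin u$.

By the supposition, $\int_0^\infty e^{-\nu t}G(t,u,y)^2dt$ is finite at every point $(u,y)$. Let $B$ be the set where it is at most $l$. Then
$$p_1^2\le2\|G\mathbf 1_B\|^2+2\|H_1\mathbf 1_{B^c}\|^2\|G\|^2 .$$
For $l$ large, depending on $N$, this gives $\int_0^Te^{-\nu t}p_1^2\,dt\le2l+\mathcal N_T/8$. Lemma 7.2 shows that $\mathcal N_\infty<\infty$. Lemma 7.3 then gives $\mathcal N_\infty\le C\|G(0)\|^2$.

Now use (7.5) with $\zeta=\xi=\zeta_+$. Since $\chi(\zeta_+)=0$ and $\operatorname{Re}\zeta_+^2>\nu$, Lemma 7.1 and Cauchy–Schwarz yield
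$$|\langle G^{[1]}(0),z^*_{\zeta_+}\rangle|\le o(1)\|G(0)\| .$$
But $\|G(0)-e^{1/2}\sin u\|\to0$, so the left side tends to $e^{1/2}\gamma(H_1\sin u)>0$. This is a contradiction. Letting $\nu\uparrow\omega$ completes the proof of (b). ∎

## 8. Bounds for All Parameters

**Proof of Theorem 2.3.** Here norms refer to $\pi$ or its $y$-marginal. Let $F=P_tf$, with $f$ bounded and Lipschitz and $\pi(f)=0$. Let $R=\Sigma-N/(2a)$, so that $\|R\|=\epsilon/\sqrt2$. For this section only, set
$$p_n=\langle F_n,1\rangle,\quad r_n=\langle F_n,R\rangle,\quad d_n=\langle DF_n,1\rangle,\quad e_n=\langle DF_n,R\rangle,\quad J=\frac{\|\nabla F\|}{\sqrt{2N}} .$$
Then $p_0=0$. Let $F^\perp=F-\sum_np_nH_n$. The inequality $\Delta(h)^2\ge0$, rescaled, gives $\|F^\perp\|\le\|\nabla F\|/a=2\epsilon J$. Cauchy–Schwarz gives
$$|d|\le\sqrt2NJ,\qquad|e|\le\epsilon NJ,\qquad|r|\le\epsilon\|F^\perp\|/\sqrt2 .$$
By (3.1), $\frac d{dt}\|F\|^2=-2NJ^2$ and
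$$2\dot p_n=-\sqrt{2n}\,d_{n-1},\qquad2\dot r_n=-d_n-\sqrt{2n}\,e_{n-1}+N\sqrt{2(n+1)}\,p_{n+1}. \tag{8.1}$$

*Lower bound on the rate.* Let $U=\sum_{n\ge0}r_np_{n+1}/\sqrt{2(n+1)}$ and $h^2=\sum_{n\ge1}p_n^2/n\le\frac12(|p|^2+p_1^2)$. Differentiating termwise as in Lemma 6.3,
$$\frac4N\dot U\ge2|p|^2-2Jh-2\epsilon J|p|-4\epsilon^2J^2\ge|p|^2+\frac{|p|^2-h^2}{1+\epsilon}-\big((1+\epsilon)^2+4\epsilon^2\big)J^2 .$$
The second step uses $2Js\le(1+\epsilon)J^2+s^2/(1+\epsilon)$ with $s=h$ and $s=|p|$.

Put $Q=(1+2\epsilon+11\epsilon^2)\|F\|^2-8U$. We have $8|U|\le4\epsilon\|F^\perp\||p|\le2\epsilon\|F\|^2$ and $6\epsilon^2J^2\ge\frac32\|F^\perp\|^2$. Therefore
$$(1+11\epsilon^2)\|F\|^2\le Q\le(1+4\epsilon+11\epsilon^2)\|F\|^2,\qquad-\frac{\dot Q}{2N}\ge\|F\|^2+\frac{\|F\|^2-p_1^2}{2(1+\epsilon)}. \tag{8.2}$$
Hence $\dot Q\le-2\lambda_0Q$ and $\|P_tf\|\le\sqrt2e^{-\lambda_0t}\|f\|$. Since $\lambda_0\le a^2$, Proposition 4.1 gives the first claim.

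*Upper bound on the rate.* Let $\epsilon\le1/50$ and $m=p_1-\sqrt2r_0=\sqrt2\langle F,u-R\rangle$. By (8.1), $\dot m=-Np_1$. Also $|m-p_1|\le\epsilon\|F\|$. Take $f=\max\{-l,\min\{u,l\}\}$, with $l$ so large that $Q<2m^2$ at time $0$.

As long as $Q\le2m^2$, we have $|m-p_1|\le\sqrt2\epsilon|m|$, and so
$$|m(t)|\ge|m(0)|\,e^{-(1+\sqrt2\epsilon)Nt}. \tag{8.3}$$
At a first time with $Q=2m^2$, we would have $\|F\|^2\ge1.84m^2$ and $|p_1|\le1.03|m|$. By (8.2), $\frac1{2N}\frac d{dt}(Q-2m^2)$ is bounded above by a continuous function whose value at that time is at most $(-1.84-0.38+2.06)m^2<0$. This is impossible. So $Q<2m^2$ and (8.3) hold for all $t$.

Thus $F(t)/m(t)$ is bounded in $L^2(\pi)$, and its inner product with $\sqrt2(u-R)$ equals $1$. If $\lambda_*>(1+\sqrt2\epsilon)N$, then by (8.3) it would tend to zero pointwise, and hence weakly in $L^2(\pi)$. This contradiction completes the proof. ∎
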